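\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

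\title[Full-horseshoes on arbitrary open sets]{Full-horseshoes on arbitrary open sets for the 2D stochastic Navier--Stokes equation and its Galerkin truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic flow; entropy; full-horseshoes; Lyapunov exponents; controllability}
\subjclass[2020]{37H05, 37H15, 37A50, 60H10, 35Q30}

\begin{document}

\begin{abstract}
Huang and Zhang proved that high Galerkin truncations of the 2D Navier--Stokes equation with hypoelliptic noise and small viscosity have a full-horseshoe on some pair of disjoint closed balls, and conjectured that every pair carries one. We prove this conjecture for every cutoff $N\ge2$ and every finite family of non-empty open sets. At any viscosity, these horseshoes exist if the top Lyapunov exponent is positive, and otherwise no pair of disjoint closed balls carries one. The untruncated equation also has full-horseshoes on all finite families of non-empty open sets whenever its entropy is positive, which gives unconditional examples in infinite dimensions.
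\end{abstract}
\maketitle

\section{Introduction}

A randomly stirred fluid is expected to move chaotically when its viscosity is small. Two standard models for this question are the 2D stochastic Navier--Stokes equation on a torus (SNS) and its Galerkin truncations (GSNS). A few forced Fourier modes suffice to make the stationary measure unique, by E and Mattingly \cite{EM} for GSNS and by Hairer and Mattingly \cite{HM} for SNS.

Rigorous results on chaos are more recent. Using the criterion of \cite{BBPS}, Bedrossian and Punshon-Smith \cite{BPS} gave a computer-assisted proof that GSNS has a positive Lyapunov exponent at small viscosity when the cutoff is $N\ge392$. For SNS, Lian, Liu, Lu and Zhang proved that a positive exponent implies positive entropy \cite{LLLZ1}, and constructed forces for which the exponent is positive \cite{LLLZ2}.

Horseshoes describe this chaos in terms of orbits. Building on Huang and Lu \cite{HL}, Huang and Zhang \cite[Theorem 1.2]{HZ} proved that, in the regime of \cite{BPS}, GSNS has a full-horseshoe on some pair of disjoint closed balls. Their argument does not locate the balls, and they conjectured that any pair will do. They later obtained such a statement for the Lagrangian flow on $\mathbb T^2$ \cite{HZ2}. Abundance of horseshoes is also known for some nonuniformly expanding random maps \cite{LTT} and for the random standard map \cite{Ten}. In this paper we prove the conjecture, characterize the viscosities at which GSNS has full-horseshoes, and extend the conclusion to SNS.

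We first describe the model. Let $\alpha>0$ and $\mathbb T^2_\alpha=(\R/\frac{2\pi}{\alpha}\Z)\times(\R/2\pi\Z)$; the torus of \cite{HZ} is $\alpha=1$. For $k,j\in\Z^2\setminus\{0\}$, let $e_k(y)=e^{i(\alpha k_1y_1+k_2y_2)}$ and
\[
|k|^2=\alpha^2k_1^2+k_2^2,\quad g_k=|k|^{-2},\quad k\wedge j=k_1j_2-k_2j_1,\quad c_{k,j}=(k\wedge j)(g_k-g_j).
\]
For $N\in\mathbb N\cup\{\infty\}$ put $\Lambda_N=\{k\in\Z^2:0<\max(|k_1|,|k_2|)\le N\}$. Let $\HH=\HH_N$ be the space of real $L^2$ functions with Fourier support in $\Lambda_N$, with the normalized $L^2$ norm $\|\cdot\|$, and let $\Pi_N$ be the orthogonal projection onto it. The functions $\sqrt2\operatorname{Re}e_k$ and $\sqrt2\operatorname{Im}e_k$ are called \emph{real modes}. The vorticity equation is
\begin{equation}\label{eq:NS}
\dd q=\big(\eps\Delta q+B(q,q)+f\big)\dd t+\dd W,\qquad
B(p,q)=-\Pi_N\big(\nabla^\perp(-\Delta)^{-1}p\cdot\nabla q\big).
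\end{equation}
It is GSNS if $N<\infty$ and SNS if $N=\infty$. Here $\eps>0$, the steady force $f\in\HH$ is smooth, and
\[
W(t)=\sum_{k\in\cK}\big(\sigma_{k,1}W^{k,1}(t)\operatorname{Re}e_k+\sigma_{k,2}W^{k,2}(t)\operatorname{Im}e_k\big),
\]
where $\cK\subset\Lambda_N$ is finite, the $\sigma_{k,i}$ are non-zero and the $W^{k,i}$ are independent two-sided Brownian motions. With $L_p=B(p,\cdot)+B(\cdot,p)$ one has
\begin{equation}\label{eq:Mk}
L_{e_k}=\alpha M_k,\qquad M_ke_j=
\begin{cases}c_{k,j}e_{j+k},&j+k\in\Lambda_N,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
The set $\cK$ is \emph{hypoelliptic} if every element of $\Lambda_N$ can be reached from $\pm\cK$ by finitely many steps $j\mapsto j+k$ inside $\Lambda_N$ with $k\in\pm\cK$ and $c_{k,j}\ne0$.
\end{definition}

For $N<\infty$ this is the condition of \cite{BPS,HZ}. For $\alpha=1$, an example is $\cK=\{(1,0),(1,1)\}$; see \cite{EM}. We write $\Phi^t_\omega$ for the solution maps and $\varrho$ for the stationary measure. (For $N=\infty$ our arguments do not use its uniqueness.) The top Lyapunov exponent is
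\[
\lambda_1=\lim_{n\to\infty}\frac1n\int\EE\log\|D_x\Phi^n_\omega\|\,\dd\varrho(x),
\]
and $h_\varrho(\Phi)$ denotes the entropy relative to the noise, which is recalled in Section \ref{sec:entropy}.

\begin{definition}
We say that $\Phi$ has a \emph{full-horseshoe} on sets $U_1,\dots,U_r$ if for almost every $\omega$ there is $J(\omega)\subset\Z_+=\{0,1,\dots\}$ such that
\begin{enumerate}[(a)]
\item the density $\lim_{n\to\infty}\frac1n|J(\omega)\cap[0,n)|$ exists and is positive;
\item every $s\in\{1,\dots,r\}^{J(\omega)}$ is realized by a point $x_s$, in the sense that $\Phi^j_\omega(x_s)\in U_{s(j)}$ for all $j\in J(\omega)$.
\end{enumerate}
\end{definition}

Our main results are the following.

\begin{thm}\label{thm:A}
Let $2\le N<\infty$ and $f=0$, and let $\cK$ be hypoelliptic. For every $\eps>0$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\lambda_1>0$.
\item $\Phi$ has a full-horseshoe on every finite family of non-empty open subsets of $\HH$.
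\item $\Phi$ has a full-horseshoe on some pair of disjoint closed balls.
\item The random attractor of $\Phi$ is not almost surely a single point.
\end{enumerate}
Moreover, there is $\eps_0>0$ such that all four statements hold for $\eps\in(0,\eps_0)$.
\end{thm}

\begin{thm}\label{thm:B}
Let $N=\infty$ and let $\cK$ be hypoelliptic.
\begin{enumerate}[\rm(a)]
\item If $h_\varrho(\Phi)>0$, then $\Phi$ has a full-horseshoe on every finite family of non-empty open subsets of $\HH$. For $\alpha=1$ this applies whenever $\lambda_1>0$.
\item If $f=0$ and $\lambda_1<0$, then the random attractor is a point and no pair of disjoint closed balls carries a full-horseshoe.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor:C}
For every sufficiently small $\alpha$ and every $\eps>0$, there are a trigonometric polynomial $f$ and a noise with $|\cK|=3$ for which the untruncated equation has a full-horseshoe on every finite family of non-empty open subsets of $\HH_\infty$.
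\end{corollary}

\begin{rem}
The density of $J(\omega)$ is bounded below by a positive constant which depends on the open sets but not on $\omega$. Since $\HH$ has a countable base, one set of full measure serves all finite families of open sets.
\end{rem}

\begin{rem}
The bound $N\ge2$ cannot be lowered. For $N=1$ and $\alpha=1$, write $q=u+z$, where $z$ collects the modes $(\pm1,\pm1)$. Since $c_{(1,0),(0,1)}=0$, the process $z$ is an Ornstein--Uhlenbeck process, and $u$ has drift $-\eps u+L_zu$ with $\langle L_zu,u\rangle=0$. Differences of $z$-components decay exponentially, so $z$ is constant on the attractor. Differences of $u$-components on the attractor then decay exponentially too. Thus the attractor is a point for every $\eps$, and Lemma \ref{lem:none} excludes full-horseshoes.
\end{rem}

\begin{rem}
For SNS with $\alpha=1$ and $f=0$, our results give the equivalence of (i)--(iv) whenever $\lambda_1\ne0$. We do not settle the case $N=\infty$, $\lambda_1=0$. Nor do we prove that $\lambda_1>0$ for SNS with $f=0$ and small viscosity, and our $\eps_0$ depends on $N$.
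\end{rem}

It is known that horseshoes can be located by relatively independent joinings over a zero-entropy factor \cite{Gl,HY,HL,HZ}. We do not try to identify this factor. Instead we show that the joining projects to a stationary measure of the $r$-point motion, as is classical for the sample measures \cite{Bax}. It then suffices to steer $r$ solutions with one common control. No mixing or smoothing property of the $r$-point motion is needed, which is why the argument applies to SNS.

The control argument uses saturation and scaling in the spirit of \cite{AS,GHM}. It rests on a Lie algebra computation, obtained in \cite{BPS} for $N\ge392$ and done here by hand for $N\ge2$. The converse for $\lambda_1<0$ follows the scheme of \cite{FGS}. For $\lambda_1=0$, weak forms of synchronization were proved in other settings in \cite{Bax,CGS}; here we need the whole attractor to collapse.

The paper is arranged as follows. Section \ref{sec:entropy} relates entropy to the $r$-point motion, and Section \ref{sec:control} proves simultaneous controllability. Section \ref{sec:positive} gives positive entropy. Section \ref{sec:horse} constructs horseshoes on prescribed sets, and Section \ref{sec:absence} treats their absence. The main results are deduced in Section \ref{sec:proofs}.

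\section{Entropy theory and the $r$-point motion}\label{sec:entropy}

In this section we recall the entropy of a random dynamical system and study conditional measures over a tail $\sigma$-algebra.

\subsection{Random dynamical systems and relative entropy}
Let $M$ and $\mathcal E$ be Polish spaces and let $(\xi,x)\mapsto S_\xi x$ be a continuous map $\mathcal E\times M\to M$. Equip $\Omega=\mathcal E^\Z$ with an i.i.d.\ law $\PP$ and the shift $\theta$, and put $\Phi^n_\omega=S_{\omega_{n-1}}\circ\dots\circ S_{\omega_0}$. The \emph{$r$-point motion} is the Markov chain on $M^r$ obtained by applying the same maps to all coordinates.

For \eqref{eq:NS} we take $M=\HH$ and $\mathcal E=C_0([0,1],\HH_\cK)$, where $\HH_\cK$ is the span of the forced real modes, and $\omega_n=W(n+\cdot)-W(n)$. The standard facts used below on well-posedness, continuous dependence and parabolic smoothing for SNS can be found in \cite[Chapter 2]{KS}.

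A stationary measure $\varrho$ gives a stationary process $(\omega_n,x_n)_{n\in\Z}$ such that $x_0$ has law $\varrho$, $x_{n+1}=S_{\omega_n}x_n$, and $\omega_{\ge0}$ is independent of $(\omega_{<0},x_{\le0})$. For a finite Borel partition $\beta$ of $M$, let $\beta_n$ be the atom containing $x_n$. With $H$ denoting Shannon entropy, set
\[
h(\beta)=H(\beta_0\mid\omega,\beta_{<0}),\qquad h_\varrho(\Phi)=\sup_\beta h(\beta).
\]
By the chain rule, stationarity and martingale convergence,
\[
h(\beta)=\lim_n\tfrac1nH(\beta_0,\dots,\beta_{n-1}\mid\omega)=\lim_n\tfrac1nH(\beta_0,\dots,\beta_{n-1}\mid\omega_{\ge0}).
\]
Thus $h_\varrho(\Phi)$ is the usual relative entropy, for either one-sided or two-sided noise, and $h(\beta)$ does not decrease when $\beta$ is refined.

\subsection{The tail $\sigma$-algebra}
Fix $\beta$ and $r\ge2$. The $\sigma$-algebra $\cT=\bigcap_{l\ge1}\sigma(\omega,\beta_{\le-l})$ is shift invariant, and $\omega$ is $\cT$-measurable. Let $\mu$ be the conditional law of $x_0$ given $\cT$, and let $\kappa=\EE\,\mu^{\otimes r}$.

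\begin{lemma}\label{lem:tail}
\begin{enumerate}[\rm(a)]
\item The measure $\kappa$ is stationary for the $r$-point motion.
\item The numbers $\eta_l=H(\beta_0\mid\cT)-H(\beta_0\mid\omega,\beta_{\le-l})$ tend to $0$, and
\[
H(\beta_0,\beta_l,\dots,\beta_{(n-1)l}\mid\cT)\ge n\big(H(\beta_0\mid\cT)-\eta_l\big)\qquad(n,l\ge1).
\]
\item If $h(\beta)>0$, then $\kappa$ gives positive mass to the tuples of $r$ distinct points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varphi$ be bounded and Borel. The independence of $\omega_{\ge0}$ from the past gives
\[
\EE[\varphi(x_0)\mid\omega,\beta_{\le-l}]=\EE[\varphi(x_0)\mid\omega_{<0},\beta_{\le-l}].
\]
Letting $l\to\infty$ shows that $\mu$ is almost surely a function of $(\omega_{<0},x_{\le0})$. Hence $\mu$ is independent of $\omega_0$. The conditional law of $x_1$ given $\cT$ is $(S_{\omega_0})_*\mu$. It has the same distribution as $\mu$, because $\cT$ is shift invariant. Therefore
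\[
\kappa=\EE\,(S_{\omega_0}^{\times r})_*\mu^{\otimes r}=\EE\,(S_{\omega_0}^{\times r})_*\kappa .
\]

(b) The reverse martingale theorem gives $\eta_l\to0$. In the chain rule for the left-hand side, the term belonging to $\beta_{il}$ is at least $H(\beta_{il}\mid\omega,\beta_{\le(i-1)l})=H(\beta_0\mid\cT)-\eta_l$.

(c) Otherwise $\mu$ is almost surely carried by fewer than $r$ points. Since $\beta_0,\dots,\beta_{n-1}$ are functions of $(\omega,x_0)$, this gives $H(\beta_0,\dots,\beta_{n-1}\mid\cT)\le\log r$ for all $n$. By (b) with $l=1$, the same quantity is at least $nh(\beta)$, a contradiction.
\end{proof}

\section{Simultaneous controllability of GSNS and SNS}\label{sec:control}

In this section $2\le N\le\infty$ and $\cK$ is hypoelliptic. A \emph{control} of duration $t$ is a path $\xi\in C_0([0,t],\HH_\cK)$. We write $S_\xi$ for the time-$t$ solution map of \eqref{eq:NS} with $W$ replaced by $\xi$, and $S^t$ for this map when $\xi=0$. If $N<\infty$, let $\Sph$ be the unit sphere of $\HH$. A diffeomorphism $S$ acts on $\HH\times\Sph$ by $(x,v)\mapsto(Sx,D_xSv/\|D_xSv\|)$.

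\begin{proposition}\label{prop:control}
Let $t>0$.
\begin{enumerate}[\rm(a)]
\item For distinct $z_1,\dots,z_r\in\HH$ and non-empty open sets $U_1,\dots,U_r$, there is a control $\xi$ of duration $t$ with $S_\xi z_i\in U_i$ for all $i$.
\item If $N<\infty$, every point of $\HH\times\Sph$ can be sent into every non-empty open subset of $\HH\times\Sph$ by a control of duration $t$.
\end{enumerate}
In both cases the successful controls have positive probability under the law of $W$.
\end{proposition}

\subsection{The Lie algebra of the nonlinearity}
Let $E_{i,j}$ be the matrix unit which sends $e_j$ to $e_i$.

\begin{lemma}\label{lem:Lie}
For $2\le N<\infty$, the complex Lie algebra $\fg$ generated by $\{M_k:k\in\Lambda_N\}$ is $\mathfrak{sl}(\C^{\Lambda_N})$.
\end{lemma}

\begin{proof}
The $M_k$ are traceless. We use repeatedly that if $\fg$ contains a diagonal matrix $h$, then it contains the components of each of its elements in the eigenspaces of $\operatorname{ad}h$.

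\textbf{Step 1: opposite corners.} Put $a=(N,N)$, $b=(N,N-1)$, $p=a-b$ and $w=a\wedge b\ne0$. The matrix $[M_a,M_b]$ shifts indices by $(2N,2N-1)$, so it can act only on $e_{-a}$ and $e_{-b}$. By \eqref{eq:Mk},
\begin{align*}
[M_a,M_b]&=c_{b,-a}c_{a,-p}E_{b,-a}-c_{a,-b}c_{b,p}E_{a,-b}\\
&=w^2(g_b-g_a)\big((g_a-g_p)E_{b,-a}+(g_b-g_p)E_{a,-b}\big).
\end{align*}
Moreover $[M_p,E_{b,-a}]=-w(g_b-g_p)E_{a,-a}$ and $[M_p,E_{a,-b}]=-w(g_a-g_p)E_{a,-a}$. Hence
\[
[M_p,[M_a,M_b]]=-2w^3(g_b-g_a)(g_a-g_p)(g_b-g_p)E_{a,-a}.
\]
As $N\ge2$, we have $|p|<|b|<|a|$, so $E_{a,-a}\in\fg$. By reflection, this holds for each corner $a$ of $\Lambda_N$.

\textbf{Step 2: adjacent corners.} Keep $a=(N,N)$, and put $a'=(N,-N)$, $u=(1,0)$, $k=u-a$ and $k'=a'-u$. By Step 1, $\fg$ contains $E_{a,a}-E_{-a,-a}$ and $E_{a',a'}-E_{-a',-a'}$. The joint eigenspace of their adjoint actions with eigenvalues $(-1,1)$ is spanned by $E_{a',a}$ and $E_{-a,-a'}$. Since $a+k'$ and $-a'+k$ lie outside $\Lambda_N$, the component of $[M_{k'},M_k]$ in this eigenspace is
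\[
c_{k,a}c_{k',u}E_{a',a}-c_{k',-a'}c_{k,-u}E_{-a,-a'}=c_{k,a}c_{k',u}\,(E_{a',a}-E_{-a,-a'}).
\]
Here we used that the reflection $(j_1,j_2)\mapsto(-j_1,j_2)$ changes the sign of $c$. The coefficient is non-zero, because $|k|<|a|$, $|k'|>|u|$ and neither pair is collinear.

The same computation works after reflecting or exchanging the coordinates. Thus $E_{a',a}-E_{-a,-a'}\in\fg$ for any two adjacent corners $a,a'$. In particular, $\fg$ contains both
\[
E_{-a',a}-E_{-a,a'}\quad\text{and}\quad[E_{-a',a'},\,E_{a',a}-E_{-a,-a'}]=E_{-a',a}+E_{-a,a'}.
\]
It follows that $E_{i,j}\in\fg$ for any two distinct corners $i,j$.

\textbf{Step 3: connectivity.} Draw an arrow $j\to j+k$ when $j,k,j+k\in\Lambda_N$ and $c_{k,j}\ne0$. If $j_1j_2\ne0$, every step $\pm(1,0)$ or $\pm(0,1)$ from $j$ that stays in $\Lambda_N$ is an arrow. So each open quadrant is strongly connected, and each point on an axis can be reached from both neighbouring quadrants.

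Now let $j=(n,0)$ with $n>0$. Put $s=1$ if $n=1$ and $s=-1$ otherwise. The steps $(0,1)$ and $(s,1)$ both lead from $j$ into the first quadrant. Their lengths differ, so at least one is an arrow. In the same way, every point on an axis has arrows into both neighbouring quadrants. Hence the graph is strongly connected.

\textbf{Step 4: all matrix units.} By Step 2, $h=2E_{a,a}-E_{-a,-a}-E_{a',a'}\in\fg$. The eigenvalue of $\operatorname{ad}h$ on $E_{i,j}$ is at most $-2$ exactly when $j=a\ne i$, and at least $2$ exactly when $i=a\ne j$. So the off-diagonal part of column $a$ of any element of $\fg$ belongs to $\fg$, and likewise for row $a$.

For $M_k$ this column part is $c_{k,a}E_{a+k,a}$. For $[M_k,E_{j,a}]$ it is $c_{k,j}E_{j+k,a}$, provided that $j+k\in\Lambda_N\setminus\{a\}$. Following simple paths that start at $a$, we obtain $E_{j,a}\in\fg$ for all $j\ne a$. Rows and paths that end at $a$ give $E_{a,j}\in\fg$. These matrices generate $\mathfrak{sl}(\C^{\Lambda_N})$.
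\end{proof}

\subsection{Maps attainable in arbitrarily short time}
If $N=\infty$, we work in the space of continuous maps $\HH\to\HH$ with the topology of pointwise convergence. If $N<\infty$, we use $C^1$ maps, with pointwise convergence of the maps and of their derivatives. Let $\cS_t$ be the closure of the set of maps $S_\xi$ with duration at most $t$, and put
\[
\cA=\bigcap_{t>0}\cS_t .
\]
Composition is separately continuous, so $\cS_s\circ\cS_t\subset\cS_{s+t}$ and $\cA$ is a closed semigroup.

When $N=\infty$, it suffices to test limits on smooth functions. Indeed, suppose that $F$ is continuous, $F_n\in\cS_{t_n}$ with $t_n\to0$, and $F_nx\to Fx$ for all smooth $x$. Since $S^s$ takes smooth values, $F\circ S^s\in\cS_{2s}$ for $s>0$. Letting $s\to0$ gives $F\in\cA$.

Write $X(y)=\eps\Delta y+B(y,y)+f$. Suppose that a smooth path $y$ satisfies $\dot y=X(y)+\dot\xi+\mathsf r$ on $[0,t]$. Since $\langle B(q,w),w\rangle=0$ and $\|B(w,y)\|\le C\|\nabla y\|_\infty\|w\|$, Gronwall's inequality gives
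\begin{equation}\label{eq:stab}
\|S_\xi y(0)-y(t)\|\le\exp\Big(C\int_0^t\|\nabla y\|_\infty\,\dd s\Big)\int_0^t\|\mathsf r\|\,\dd s .
\end{equation}
We use \eqref{eq:stab} to compute three scaling limits. When $N<\infty$, the approximating maps in each of them are, after rescaling time, flows of quadratic vector fields whose coefficients converge uniformly in time. Their derivatives therefore converge too.

Let $\tau_a(x)=x+a$. For a real mode $\phi$, the operator $L_\phi$ generates a strongly continuous group on every Sobolev space: for $N=\infty$ it is a bounded perturbation of a transport operator with smooth divergence-free velocity.

\begin{lemma}\label{lem:affine}
The semigroup $\cA$ contains all translations, and all maps $e^{tL_\phi}$ with $t\in\R$ and $\phi$ a real mode.
\end{lemma}

\begin{proof}
Let $x$ be smooth and $a\in\HH_\cK$. On $[0,\delta]$ take $\xi(s)=sa/\delta$ and $y=x+\xi$. The residual $\mathsf r$ is bounded as $\delta\to0$, so $\tau_a\in\cA$ by \eqref{eq:stab}. Thus the closed subspace $\mathcal V=\{a:\tau_{sa}\in\cA\text{ for all }s\in\R\}$ contains $\HH_\cK$.

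Let $\phi\in\mathcal V$ be a real mode with wave vector $k$, and let $t>0$. For large $\lambda$ put
\[
\lambda(s)=\lambda e^{-\eps|k|^2s},\qquad v(s)=e^{\lambda sL_\phi}x,\qquad y(s)=\lambda(s)\phi+v(s),\qquad 0\le s\le t/\lambda .
\]
As $B(\phi,\phi)=0$, the residual for the zero control is $(\lambda-\lambda(s))L_\phi v-X(v)=O(1)$. Also $\int_0^{t/\lambda}\|\nabla y\|_\infty\dd s=O(1)$. Hence
\[
\tau_{-\lambda(t/\lambda)\phi}\circ S^{t/\lambda}\circ\tau_{\lambda\phi}(x)\longrightarrow e^{tL_\phi}x\qquad(\lambda\to\infty),
\]
and $e^{tL_\phi}\in\cA$. Replacing $\phi$ by $-\phi$ covers $t<0$.

Conjugating translations shows that $e^{tL_\phi}$ preserves $\mathcal V$. So $L_\phi a\in\mathcal V$ for smooth $a\in\mathcal V$ and $\phi\in\HH_\cK$. By \eqref{eq:Mk} and hypoellipticity, the complexification of $\mathcal V$ contains every $e_j$ with $j\in\Lambda_N$. Thus $\mathcal V=\HH$, and the preceding paragraph applies to every real mode.
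\end{proof}

For finite $n\le N$, let $\mathrm{SL}(\HH_n)$ act on $\HH$ by the identity on $\HH_n^\perp$. The diagonal operators in the next proof come from \cite{BPS}. Diagonal operators are used to extract pairs of matrix units in \cite{LLL}; see also \cite{PSR}.

\begin{lemma}\label{lem:SL}
For every finite $n$ with $2\le n\le N$, we have $\mathrm{SL}(\HH_n)\subset\cA$.
\end{lemma}

\begin{proof}
Let $\fk$ be the set of compact operators $Y$ on $\HH$ such that $e^{tY}\in\cA$ for all $t\in\R$. By the Lie product and commutator formulas, it is a norm-closed real Lie algebra. Denote its complexification by $\fk_\C$. By Lemma \ref{lem:Lie}, the assertion for a given $n$ follows from
\begin{equation}\label{eq:trunc}
\Pi_nM_m\Pi_n\in\fk_\C\qquad(m\in\Lambda_n).
\end{equation}
If $N<\infty$ it suffices to take $n=N$, and then \eqref{eq:trunc} follows from Lemma \ref{lem:affine}. From now on let $N=\infty$.

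\textbf{Step 1: compact commutators.} The operator $Z_k=[M_k,M_{-k}]$ is diagonal, with entries
\begin{equation}\label{eq:z}
z_k(j)=(k\wedge j)^2(g_k-g_j)(g_{j-k}-g_{j+k})
=\frac{4(k\wedge j)^2(|j|^2-|k|^2)(\alpha^2j_1k_1+j_2k_2)}{|j|^2|k|^2|j-k|^2|j+k|^2}
\end{equation}
for $j\ne\pm k$, and $z_k(\pm k)=0$. For fixed $k$ and $m$ we have $z_k(j)=O(|j|^{-1})$ and $z_k(j+m)-z_k(j)=O(|j|^{-2})$, while $c_{m,j}=O(|j|)$. Hence $Z_k$ and $[Z_k,M_m]$ are compact. We show that both lie in $\fk_\C$.

Let $P=L_{\operatorname{Re}e_k}$ and $Q=L_{\operatorname{Im}e_k}$. Then $Y=[P,Q]$ is a non-zero complex multiple of $Z_k$. On smooth functions, and hence on $\HH$,
\[
[e^{sP},e^{sQ}]=\int_0^s\!\!\int_0^se^{(s-u)P}e^{(s-v)Q}\,Y\,e^{vQ}e^{uP}\,\dd v\,\dd u .
\]
Since $Y$ is compact and the two groups and their adjoints are strongly continuous, the integrand tends to $Y$ in norm as $s\to0$. Thus
\[
e^{sP}e^{sQ}e^{-sP}e^{-sQ}=I+s^2Y+o(s^2)
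\]
in norm, and the left-hand side lies in $\cA$. Taking $s=\sqrt{t/l}$, raising to the power $l$ and letting $l\to\infty$ gives $e^{tY}\in\cA$ for $t\ge0$. Exchanging $P$ and $Q$ covers $t<0$. So $Y\in\fk$.

For a real mode $\phi$, the operator $e^{sL_\phi}Ye^{-sL_\phi}$ belongs to $\fk$, and $[L_\phi,Y]$ is compact. Consequently
\[
\frac1s\big(e^{sL_\phi}Ye^{-sL_\phi}-Y\big)=\frac1s\int_0^se^{uL_\phi}[L_\phi,Y]e^{-uL_\phi}\,\dd u\longrightarrow[L_\phi,Y]
\]
in norm as $s\to0$. This gives $[Z_k,M_m]\in\fk_\C$.

\textbf{Step 2: separation of entries.} We have $z_k(-j)=-z_k(j)$. If one $j$ is chosen from each pair $\pm j$, the functions $k\mapsto z_k(j)$ are linearly independent. Indeed, a finite linear relation on the lattice is an identity of rational functions of $k$. The real irreducible polynomial $|k-j|^2$ divides the denominator in \eqref{eq:z} but not the numerator, and it divides no denominator belonging to $j'\ne\pm j$. So each coefficient in the relation vanishes.

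Fix $m$, and for $j\ne0,-m$ put $d_k(j)=z_k(j+m)-z_k(j)=z_k(j+m)+z_k(-j)$. By the independence just proved, $d_k(j)\ne0$ for some $k$. Moreover, $d_k(j)=d_k(j')$ for all $k$ if and only if $\{j+m,-j\}=\{j'+m,-j'\}$, that is, $j'\in\{j,-j-m\}$.

\textbf{Step 3: truncation.} For a function $u$ of $j$, write $M_m[u]e_j=u(j)M_me_j$. Then $M_m[d_k]=[Z_k,M_m]$ and $[Z_{k'},M_m[u]]=M_m[d_{k'}u]$. As $\|M_m[d_ku]\|\le\|M_m[d_k]\|\,\|u\|_\infty$, it follows that $M_m[d_ku]\in\fk_\C$ whenever $u$ is a uniform limit of polynomials in the functions $d_{k'}$.

Given $j$, choose $k$ with $d_k(j)\ne0$. Since $d_k$ is real and tends to $0$ at infinity, the level set $\{d_k=d_k(j)\}$ is finite and its indicator is a uniform limit of polynomials in $d_k$. Each $j'\notin\{j,-j-m\}$ in this level set can be removed by a factor $d_{k'}-d_{k'}(j')$ that does not vanish at $j$. Hence $M_m[1_{\{j,-j-m\}}]\in\fk_\C$. The set $\{j:j,\,j+m\in\Lambda_n\}$ is a finite disjoint union of such sets $\{j,-j-m\}$, which proves \eqref{eq:trunc}.
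\end{proof}

Let $(\phi_i)$ be an orthonormal basis of $\HH$ consisting of real modes, and write $x^i=\langle x,\phi_i\rangle$. We take $\phi_1,\phi_2,\phi_3$ to be the cosine modes with wave vectors $(1,0),(1,1),(2,1)$. Then $c=\langle L_{\phi_1}\phi_2,\phi_3\rangle\ne0$.

\begin{lemma}\label{lem:shear}
For $i\ne j$ and every real polynomial $P$, the map $x\mapsto x+P(x^i)\phi_j$ lies in $\cA$.
\end{lemma}

\begin{proof}
Let $R_\lambda\in\mathrm{SL}(\HH_2)$ multiply $\phi_1,\phi_2,\phi_3$ by $\lambda,\lambda,\lambda^{-2}$ and fix the other modes. For smooth $x$ put $y(s)=R_\lambda x+sX(R_\lambda x)$, $0\le s\le\lambda^{-4}$. In every Sobolev norm, $y=O(\lambda)$ and $y(s)-y(0)=O(\lambda^{-2})$. So the residual is $O(\lambda^{-1})$ and the error in \eqref{eq:stab} is $O(\lambda^{-5})$. Therefore
\[
R_\lambda^{-1}S^{\lambda^{-4}}R_\lambda x=x+\lambda^{-4}R_\lambda^{-1}X(R_\lambda x)+O(\lambda^{-3})\longrightarrow x+c\,x^1x^2\phi_3 .
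\]
Conjugating by diagonal matrices and signed permutations of determinant one, we find that $\cA$ contains $x\mapsto x+t\,x^ix^l\phi_j$ for all $t\in\R$ and all distinct $i,l,j$.

Now let $F(x)=x+t(x^i)^p\phi_l$ and $G(x)=x+x^ix^l\phi_j$. Then $G^{-1}F^{-1}GF(x)=x+t(x^i)^{p+1}\phi_j$. Induction on $p$, starting from the translations, proves the lemma for monomials. Composition gives all polynomials.
\end{proof}

\subsection{Proof of Proposition \ref{prop:control}}
We first reach the target by an element of $\cA$. For (b) this is immediate, since translations and $\mathrm{SL}(\HH)$ together act transitively on $\HH\times\Sph$.

For (a), choose a large finite $n$, with $n=N$ if $N<\infty$, and points $z_i'\in\HH_n$, such that
\begin{itemize}
\item the points $\Pi_nz_i$ are distinct;
\item the second coordinates of the $z_i'$ are distinct;
\item $z_i'+(I-\Pi_n)z_i\in U_i$ for each $i$.
\end{itemize}
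An element of $\mathrm{SL}(\HH_n)$ makes the first coordinates of the $z_i$ distinct. By polynomial interpolation, maps $x\mapsto x+P_j(x^1)\phi_j$ then make all other coordinates in $\HH_n$ equal to those of the $z_i'$. A final map $x\mapsto x+P(x^2)\phi_1$ corrects the first coordinates. None of these maps changes $(I-\Pi_n)z_i$.

By the definition of $\cA$, in both cases any non-empty open target $O$ can be reached in arbitrarily short time. In (a) we may shrink $O$ so that it consists of tuples of distinct points. Choose a non-empty open $O'\subset O$ and $t_0>0$ such that the uncontrolled motion from $O'$ stays in $O$ up to time $t_0$. Steer into $O'$ in less than the remaining time, then use the zero control for time $t_0$ or until time $t$, whichever comes first, and repeat. After finitely many rounds we are in $O$ at time exactly $t$.

Finally, the successful controls form an open set, and the law of $W$ has full support in $C_0([0,t],\HH_\cK)$.\qed

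\section{Positive entropy of GSNS and SNS}\label{sec:positive}

In this section we check the hypotheses of the known results that give a positive exponent and positive entropy. Until Section \ref{sub:SNS} we work in the setting of Theorem \ref{thm:A}.

\subsection{Basic estimates and the projective process}
For small $\eta>0$, It\^o's formula applied to $V(x)=e^{\eta\|x\|^2}$ gives
\begin{equation}\label{eq:Lyap}
\EE V(\Phi^t_\omega x)\le e^{-t}V(x)+C\qquad(t\ge0).
\end{equation}
Choose $C_*$ with $\|B\|\le C_*$ and $\|\eps\Delta+L_x\|\le C_*(1+\|x\|)$, and put
\[
G_t=G_t(x)=C_*\int_0^t(1+\|\Phi^s_\omega x\|)\,\dd s .
\]
The difference $w_t=\Phi^t_\omega(x+w)-\Phi^t_\omega x$ solves $\dot w_t=(\eps\Delta+L_{\Phi^t_\omega x})w_t+B(w_t,w_t)$. The vector $v_t=D_x\Phi^t_\omega w$ solves the same equation without the last term. Since $\langle B(w_t,w_t),w_t\rangle=0$, Gronwall's inequality gives, for all $w\in\HH$,
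\begin{equation}\label{eq:dist}
e^{-G_t}\|w\|\le\|w_t\|,\,\|v_t\|\le e^{G_t}\|w\|,\qquad\|w_t-v_t\|\le e^{2G_t}\|w\|^2 .
\end{equation}
The Markov process $(\Phi^t_\omega x,v_t/\|v_t\|)$ on $\HH\times\Sph$ is the \emph{projective process}.

\begin{lemma}\label{lem:proj}
The projective process satisfies the parabolic H\"ormander condition for every $\eps>0$, uniformly for $\eps\in(0,1)$. For each $t>0$, its transition kernel has a jointly continuous density and gives positive mass to every non-empty open set. It has a unique stationary measure, and this measure has a density.
\end{lemma}

\begin{proof}
For constant vector fields $\phi,\psi$ we have $[\phi,X](x)=L_\phi x+\eps\Delta\phi$ and $[\psi,[\phi,X]]=L_\phi\psi$. By hypoellipticity, finitely many brackets of the second kind, which do not depend on $\eps$, span the constant fields together with $\HH_\cK$. Brackets of the first kind then give the fields $x\mapsto L_\phi x$. By Lemma \ref{lem:Lie}, each field $x\mapsto Yx+a$ with $\operatorname{tr}Y=0$ is a combination of brackets of bounded length, with coefficients polynomial in $\eps$. The lifts of these fields span every tangent space of $\HH\times\Sph$, and lifting preserves brackets. This proves the first assertion.

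The densities come from H\"ormander's theorem (see \cite{IK}), and irreducibility is Proposition \ref{prop:control}(b). A stationary measure exists by \eqref{eq:Lyap} and is unique by Doob's theorem.
\end{proof}

In the same way, $\varrho$ is unique, absolutely continuous, and ergodic for the time-one chain. By \eqref{eq:Lyap}, $\int V\dd\varrho<\infty$. By Kingman's theorem, $\frac1n\log\|D_x\Phi^n_\omega\|\to\lambda_1$ for $\PP\times\varrho$-almost every $(\omega,x)$.

\subsection{Positive entropy for GSNS}

\begin{proposition}\label{prop:pos}
For all sufficiently small $\eps$ one has $\lambda_1>0$. For any $\eps$, if $\lambda_1>0$ then $h_\varrho(\Phi)>0$.
\end{proposition}

\begin{proof}
Theorem C of \cite{BBPS} concerns equations $\dd x=(B(x,x)+\eps Ax)\dd t+\sum_kX_k\dd W^k$ on $\R^d$. There the $X_k$ are constant, $A$ is symmetric and negative definite, and the quadratic field $B(x,x)$ is non-zero, divergence free and orthogonal to $x$. The theorem states that $\lambda_1/\eps\to\infty$ as $\eps\to0$, provided that the projective process satisfies the parabolic H\"ormander condition uniformly in $\eps\in(0,1)$ and has a unique stationary density for each such $\eps$. GSNS has this form, so Lemma \ref{lem:proj} gives the first assertion.

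For the second we use Biskamp's entropy formula \cite{Bis}, in the form stated in \cite[Lemma 3.8]{HZ}. For an absolutely continuous ergodic stationary measure, it says that $h_\varrho(\Phi)$ is the sum of the positive Lyapunov exponents, provided that $\log^+$ of each of
\[
\sup_{\|w\|\le1}\|D_{x+w}\Phi^n_\omega\|,\quad
\sup_{\|w\|\le1}\|D^2_{x+w}\Phi^1_\omega\|,\quad
\|(D_x\Phi^1_\omega)^{-1}\|,\quad
\sup_{\|w\|\le1}\|D^2_{\Phi^1_\omega(x+w)}(\Phi^1_\omega)^{-1}\|
\]
is $\PP\times\varrho$-integrable, for every $n\ge1$. By \eqref{eq:dist} and the chain rule, these four quantities are at most $2\exp\big(5\sup_{\|w\|\le1}G_n(x+w)\big)$. Again by \eqref{eq:dist},
\[
\sup_{\|w\|\le1}G_n(x+w)\le G_n(x)+C_*ne^{G_n(x)}.
\]
Jensen's inequality and stationarity give $\int\EE e^{G_n}\dd\varrho\le\int e^{nC_*(1+\|x\|)}\dd\varrho<\infty$. So the formula applies, and $h_\varrho(\Phi)\ge\lambda_1$.
\end{proof}

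\subsection{Positive entropy for SNS}\label{sub:SNS}
For $N=\infty$ we quote two results of Lian, Liu, Lu and Zhang.

\begin{proposition}\label{prop:LLLZ}
\begin{enumerate}[\rm(a)]
\item {\rm(\cite[Theorem 2.7]{LLLZ1})} If $\alpha=1$, $\cK$ is hypoelliptic and $\lambda_1>0$, then $h_\varrho(\Phi)$ is the sum of the positive Lyapunov exponents, counted with multiplicity.
\item {\rm(\cite[Theorem 2.1]{LLLZ2})} Let $\alpha$ be sufficiently small, let $m$ be an integer with $\alpha m\ge5$, and let $\cK=\{(1,0),(m,0),(m,1)\}$. For every $\eps>0$ there are a trigonometric polynomial $f$ and non-zero noise amplitudes for which $\varrho$ is unique and $h_\varrho(\Phi)>0$.
\end{enumerate}
\end{proposition}

Part (a) is stated in \cite{LLLZ1} for saturating noise. Hypoelliptic noise is saturating, because by \eqref{eq:Mk} the vectors $L_{\psi_n}\cdots L_{\psi_1}\psi_0$ with $n\ge0$ and $\psi_i\in\HH_\cK$ span all trigonometric polynomials in $\HH$.

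\section{Horseshoes on prescribed sets}\label{sec:horse}

In this section we return to the general setting of Section \ref{sec:entropy} and prove the following criterion.

\begin{thm}\label{thm:crit}
Let $r\ge2$ and let $U_1,\dots,U_r$ be pairwise disjoint Borel subsets of $M$. Suppose that $h_\varrho(\Phi)>0$ for some stationary measure $\varrho$, and that for all distinct $z_1,\dots,z_r\in M$,
\begin{equation}\label{eq:access}
\PP\big(\Phi^1_\omega z_i\in U_i\text{ for all }i\big)>0 .
\end{equation}
Then $\Phi$ has a full-horseshoe on $U_1,\dots,U_r$, with density bounded below by a positive constant.
\end{thm}

\subsection{A combinatorial lemma}
Let $I$ be a finite set and let $\Sigma$ be a finite alphabet containing $1,\dots,r$. A set of words $\mathcal W\subset\Sigma^I$ \emph{shatters} $J\subset I$ if every element of $\{1,\dots,r\}^J$ is the restriction of a word in $\mathcal W$. The next lemma takes the place of the Karpovsky--Milman lemma used in \cite{HL,HZ}. Its proof is a weighted version of Pajor's proof of the Sauer--Shelah lemma \cite{Paj}.

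\begin{lemma}\label{lem:comb}
Let $Q$ be a probability measure on $\Sigma^I$ with marginals $p_i$, and put $\delta_i=\min_{1\le a\le r}p_i(a)$. Then the support of $Q$ shatters a set $J$ with
\[
|J|\ge\frac12\sum_{i\in I}\delta_i-\Big(\sum_{i\in I}H(p_i)-H(Q)\Big).
\]
\end{lemma}

\begin{proof}
Let $p=\bigotimes_ip_i$, and let $\mathbf J$ be a random set containing each $i$ independently with probability $\delta_i$. We claim that for every $\mathcal W\subset\Sigma^I$,
\[
p(\mathcal W)\le\operatorname{Prob}(\mathcal W\text{ shatters }\mathbf J).
\]
This is clear for $I=\emptyset$. For the induction step, fix $i\in I$ and let $p'$ be the product measure on $\Sigma^{I\setminus\{i\}}$. Let $\mathcal W'$ be the projection of $\mathcal W$ to this space. Let $\mathcal W''\subset\mathcal W'$ consist of the words whose extensions by $1,\dots,r$ all lie in $\mathcal W$. A word in $\mathcal W'\setminus\mathcal W''$ misses an extension of weight at least $\delta_i$, so
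\[
p(\mathcal W)\le(1-\delta_i)p'(\mathcal W')+\delta_i\,p'(\mathcal W'').
\]
If $\mathcal W'$ shatters $J$, so does $\mathcal W$. If $\mathcal W''$ shatters $J$, then $\mathcal W$ shatters $J\cup\{i\}$. The claim follows.

Now let $\mathcal W$ be the support of $Q$, and let $n$ be the largest size of a set that it shatters. Then
\[
p(\mathcal W)\le\operatorname{Prob}(|\mathbf J|\le n)\le2^n\,\EE\,2^{-|\mathbf J|}\le\exp\Big(n-\frac12\sum_i\delta_i\Big).
\]
On the other hand, Jensen's inequality gives
\[
\sum_iH(p_i)-H(Q)=\sum_{s\in\mathcal W}Q(s)\log\frac{Q(s)}{p(s)}\ge-\log p(\mathcal W).\qedhere
\]
\end{proof}

\subsection{Weak-horseshoes}
Let $V_1,\dots,V_r$ be compact sets. A finite set $J\subset\Z$ with least element $j_0$ is \emph{$\omega$-free} if for every $s\in\{1,\dots,r\}^J$ there is $y\in M$ with $\Phi^{j-j_0}_{\theta^{j_0}\omega}y\in V_{s(j)}$ for all $j\in J$. The empty set is also called free. Subsets of free sets are free. For fixed $J$, the set of $\omega$ for which $J$ is free is closed, because $y$ ranges over the compact set $V_{s(j_0)}$.

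\begin{lemma}\label{lem:weak}
Under the hypotheses of Theorem \ref{thm:crit}, there are compact sets $V_i\subset U_i$, an integer $l\ge1$ and $b>0$ with the following property. If $J_n(\omega)$ is the lexicographically first $\omega$-free subset of $[0,nl)$ of maximal size, then $\EE|J_n|\ge bnl$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Choose a finite partition $\beta$ with $h(\beta)>0$ such that each $U_i$ is a union of atoms. Let $\cT,\mu,\kappa$ be as in Lemma \ref{lem:tail}. Parts (a) and (c) of that lemma, together with \eqref{eq:access}, give
\[
\kappa(U_1\times\dots\times U_r)=\int\PP\big(\Phi^1_\omega z_i\in U_i\text{ for all }i\big)\,\dd\kappa(z)>0 .
\]
Hence there are atoms $B_i\subset U_i$ of $\beta$ with $c:=\EE\min_i\mu(B_i)>0$.

Let $\gamma$ be the partition obtained from $\beta$ by splitting each $B_i$ into a compact set $V_i$ and $B_i\setminus V_i$. By inner regularity, we can make $\varrho(B_i\setminus V_i)$ so small that
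\[
\EE\min_i\mu(V_i)\ge c/2,\qquad H(\gamma_0\mid\beta_0)\le c/16 .
\]
Choose $l$ with $\eta_l\le c/16$. Since $\gamma$ refines $\beta$, Lemma \ref{lem:tail}(b) gives
\[
H(\gamma_0,\gamma_l,\dots,\gamma_{(n-1)l}\mid\cT)\ge n\big(H(\beta_0\mid\cT)-c/16\big)\ge n\big(H(\gamma_0\mid\cT)-c/8\big).
\]

Apply Lemma \ref{lem:comb} to the conditional law $Q$ of $(\gamma_0,\gamma_l,\dots,\gamma_{(n-1)l})$ given $\cT$, with $I=\{0,l,\dots,(n-1)l\}$ and with the letter $i$ standing for $V_i$. This law is the image of $\mu$ under the itinerary map for the given $\omega$. So every set shattered by its support is $\omega$-free. Taking expectations and using the shift invariance of $\cT$, we get $\EE|J_n|\ge nc/4-nc/8$. Thus $b=c/(8l)$ works.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
We use the Krylov--Bogolyubov argument of \cite[Section 5]{HZ}, in two-sided time because our maps need not be onto. Identify subsets of $\Z$ with points of $\{0,1\}^\Z$. The set
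\[
\mathcal F=\{(\omega,J):\text{every finite subset of }J\text{ is }\omega\text{-free}\}
\]
is closed and invariant under the homeomorphism $\Theta(\omega,J)=(\theta\omega,J-1)$.

Let $\nu_n$ be the average over $0\le i<nl$ of the laws of $\Theta^i(\omega,J_n(\omega))$. These measures have first marginal $\PP$, so they are tight. A weak limit point $\nu$ is $\Theta$-invariant, is carried by $\mathcal F$, and has first marginal $\PP$. By Lemma \ref{lem:weak}, $\nu(0\in J)\ge b$.

By Birkhoff's theorem, for $\nu$-almost every $(\omega,J)$ the densities of $J$ in $\Z_+$ and in $-\Z_+$ exist and agree, and their mean is $\nu(0\in J)$. So the set of $(\omega,J)\in\mathcal F$ for which both densities exist and are at least $b$ has positive $\nu$-measure. Its projection to $\Omega$ is analytic, $\theta$-invariant and of positive measure. By ergodicity of $\theta$, it has full measure.

Take such a pair $(\omega,J)$, put $J(\omega)=J\cap\Z_+$, and fix a negative $j_0\in J$. For $s\in\{1,\dots,r\}^{J(\omega)}$, the sets
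\[
\big\{y\in V_1:\Phi^{j-j_0}_{\theta^{j_0}\omega}y\in V_{s(j)}\text{ for all }j\in J\cap[0,n]\big\},\qquad n\ge0,
\]
are non-empty, compact and decreasing. If $y$ lies in all of them, then $x_s=\Phi^{-j_0}_{\theta^{j_0}\omega}y$ realizes $s$.\qed

\section{Absence of horseshoes}\label{sec:absence}

In this section $f=0$. We show that a full-horseshoe requires a non-trivial attractor, and then prove that the attractor is a point in the cases claimed. Put $\eps_*=\eps\min(1,\alpha^2)$.

\subsection{The random attractor}
We recall the construction of \cite{CF}, for any $N\le\infty$. Let $\zeta$ be the stationary solution of $\dd\zeta=-a\zeta\,\dd t+\dd W$. Then $y=q-\zeta$ satisfies
\[
\frac{\dd}{\dd t}\|y\|^2\le(-\eps_*+C\|\zeta\|)\|y\|^2+C_a(1+\|\zeta\|^4),
\]
with $C$ independent of $a$. Fix $a$ so large that $C\,\EE\|\zeta\|<\eps_*$. The corresponding linear equation has a stationary solution $\rho(t)\ge C_a/\eps_*$, which depends only on the past noise. Let $A_0(\omega)=\{x:\|x-\zeta(0)\|^2\le2\rho(0)\}$. Then $\Phi^1_\omega A_0(\omega)\subset A_0(\theta\omega)$. Almost surely, every bounded set $U$ satisfies $\Phi^n_\omega U\subset A_0(\theta^n\omega)$ and $\Phi^n_{\theta^{-n}\omega}U\subset A_0(\omega)$ for all large $n$.

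The sets $A_m(\omega)=\overline{\Phi^m_{\theta^{-m}\omega}A_0(\theta^{-m}\omega)}$, $m\ge1$, are compact and decreasing. Their intersection $A(\omega)$ is the \emph{random attractor}. It depends only on $\omega_{<0}$, and
\[
\Phi^1_\omega A(\omega)=A(\theta\omega),\qquad\diam A_m(\omega)\downarrow\diam A(\omega).
\]

\begin{lemma}\label{lem:none}
If $A(\omega)$ is almost surely a point, then no pair of disjoint closed balls carries a full-horseshoe.
\end{lemma}

\begin{proof}
Let $\delta>0$ be the distance between the balls $U_1,U_2$. Suppose that all itineraries along $J(\omega)$ are realized, and let $j_0=\min J(\omega)$. For $j\in J(\omega)$ with $j>j_0$, the set $\Phi^{j-j_0}_{\theta^{j_0}\omega}U_1$ meets both balls. For fixed $m$ and large $j$, it lies in $A_m(\theta^j\omega)$. By Birkhoff's theorem, the upper density of $J(\omega)$ is almost surely at most $\PP(\diam A_m\ge\delta)$. This tends to $0$ as $m\to\infty$.
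\end{proof}

\subsection{GSNS with a non-positive exponent}

\begin{proposition}\label{prop:crit}
In the setting of Theorem \ref{thm:A}, if $\lambda_1\le0$ then $A(\omega)$ is almost surely a point.
\end{proposition}

\begin{proof}
We construct a corrected logarithm of the size of a compact set, which has almost no upward drift when the set is small. We then show that such a quantity cannot be stationary.

\textbf{Step 1: the induced chain.} Let $\Gamma$ be a closed ball centred at $0$, so large that $\EE V(\Phi^1_\omega x)\le e^{-1/2}V(x)$ for $x\notin\Gamma$. For $x\in\Gamma$, let $0=T_0<T_1<\cdots$ be the integer times at which $x_t=\Phi^t_\omega x$ lies in $\Gamma$. Put $D_n=D_x\Phi^{T_n}_\omega$. By \eqref{eq:Lyap}, uniformly in $x\in\Gamma$, the time $T_1$ has an exponential tail and all moments of $\|x_t\|$ are bounded in $t$. H\"older's inequality and the strong Markov property give
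\begin{equation}\label{eq:mom}
\sup_{x\in\Gamma}\|G_{T_n}\|_{L^3(\PP)}\le Cn .
\end{equation}

Let $Q$ be the kernel on $\Gamma\times\Sph$ of the projective process observed at the times $T_n$. By Lemma \ref{lem:proj}, the transition density at time $1/2$ is bounded below by a positive constant on a product $O_1\times O_2$ of non-empty open sets with $O_2\subset\Gamma\times\Sph$. The probability of being in $O_1$ at time $1/2$ is positive and lower semicontinuous in the starting point, so it is bounded below on $\Gamma\times\Sph$. Therefore
\begin{equation}\label{eq:Doeblin}
Q(z,\cdot)\ge p\,\mathfrak m\qquad(z\in\Gamma\times\Sph)
\end{equation}
for some $p\in(0,1)$, where $\mathfrak m$ is the normalized volume on $O_2$.

Thus $Q^n$ converges in total variation, uniformly and exponentially fast, to a stationary law. Applying this to the bounded function $(x,v)\mapsto\EE\log\|D_1v\|$ and summing, we obtain a number $\ell$ such that
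\begin{equation}\label{eq:ell}
\big|\EE\log\|D_nv\|-n\ell\big|\le C\qquad(n\ge0,\ x\in\Gamma,\ v\in\Sph).
\end{equation}
For $\varrho$-almost every $x\in\Gamma$ we have $T_n/n\to1/\varrho(\Gamma)$ almost surely. Since $\lambda_1\le0$, it follows that $\frac1n\log^+\|D_n\|\to0$ almost surely. By \eqref{eq:dist} and \eqref{eq:mom}, the convergence also holds in $L^1$. Hence $\ell\le0$.

\textbf{Step 2: growth of a single vector.} Put $R_n=\|D_n\|/\|D_nv\|\ge1$ and $b_n=\sup_{x\in\Gamma,v\in\Sph}\|\log R_n\|_{L^3(\PP)}$. We claim that
\begin{equation}\label{eq:R}
\sup_nb_n<\infty .
\end{equation}
For an invertible matrix $D$ with most expanded unit vector $u$, one has $\|D\|/\|Dv\|\le|\langle u,v\rangle|^{-1}$. So $\int\EE(\log R_n)^3\dd\mathfrak m\le C$ uniformly in $n$. By \eqref{eq:dist}, $\log R_n\le2G_{T_1}+\log R'_{n-1}$, where $R'_{n-1}$ refers to the projective process restarted at time $T_1$. Now \eqref{eq:Doeblin} yields
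\[
b_n\le C+\big(pC+(1-p)b_{n-1}^3\big)^{1/3}\le C'+(1-p)^{1/3}b_{n-1}.
\]
As $b_0=0$, this proves \eqref{eq:R}.

\textbf{Step 3: the corrected size.} For a non-empty compact set $K\ne\{0\}$, put $\|K\|=\max_{w\in K}\|w\|$. For $x\in\Gamma$ define the Borel function
\[
F(x,K)=\liminf_{n\to\infty}\big(\EE\log\|D_nK\|-n\ell\big).
\]
Let $v$ be the direction of a longest vector in $K$. Then $\|D_nv\|\,\|K\|\le\|D_nK\|\le\|D_n\|\,\|K\|$. By \eqref{eq:ell} and \eqref{eq:R}, every term of the sequence defining $F$ is within a constant $C_0$ of $\log\|K\|$. In particular,
\begin{equation}\label{eq:F1}
\big|F(x,K)-\log\|K\|\big|\le C_0 .
\end{equation}
Fatou's lemma, the strong Markov property and $\ell\le0$ give, for all $m$,
\begin{equation}\label{eq:F2}
\EE F(x_{T_m},D_mK)\le F(x,K).
\end{equation}
Suppose that every point of $K'$ is within $\delta\|K\|$ of $K$, where $0<\delta<1/2$. Then $\|D_nK'\|\le(1+\delta R_n)\|D_nK\|$. Splitting according to whether $R_n\le\delta^{-1/2}$ and using \eqref{eq:R}, we find
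\begin{equation}\label{eq:F3}
F(x,K')-F(x,K)\le\sup_n\EE\log(1+\delta R_n)\le C|\log\delta|^{-2}.
\end{equation}

\textbf{Step 4: the nonlinear evolution.} With zero noise, $\|x_t\|\le e^{-\eps_*t}\|x\|$. For any noise, $\frac{\dd}{\dd t}\|w_t\|\le(-\eps_*+C\|x_t\|)\|w_t\|$. Hence there are $m$ and a neighbourhood of the zero path on $[0,m]$ on which $T_m=m$ and $\|w_m\|\le e^{-2C_0-2}\|w\|$, for all $x\in\Gamma$ and $w\in\HH$. Fix this $m$, and put
\[
K^+=\Phi^{T_m}_\omega(x+K)-x_{T_m},\qquad Y=F(x,K),\qquad Y^+=F(x_{T_m},K^+).
\]
By \eqref{eq:F1}, there is $c>0$, independent of $(x,K)$, such that
\begin{equation}\label{eq:down}
\PP(Y^+\le Y-2)\ge c .
\end{equation}

Write $G=G_{T_m}$ and suppose that $\|K\|<1/4$. By \eqref{eq:dist}, every point of $K^+$ is within $e^{3G}\|K\|\,\|D_mK\|$ of $D_mK$. On the event $\{6G\le|\log\|K\||\}$ we apply \eqref{eq:F3} with $\delta=\|K\|^{1/2}$. On its complement we use $Y^+-F(x_{T_m},D_mK)\le2C_0+2G$ together with \eqref{eq:mom}. Both contributions to the expectation are at most $C|\log\|K\||^{-2}$. With \eqref{eq:F1} and \eqref{eq:F2}, this gives constants $C_1,n_0$ such that
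\begin{equation}\label{eq:drift}
\EE Y^+-Y\le C_1Y^{-2}\qquad\text{whenever }Y\le-n_0 .
\end{equation}

\textbf{Step 5: stationarity.} Take the stationary process $(\omega_n,x_n)$ of Section \ref{sec:entropy}, and put $K_n=A(\theta^n\omega)-x_n$. The pair $(x_0,K_0)$ is independent of $\omega_{\ge0}$. Suppose that $K_0\ne\{0\}$ with positive probability. This event is shift invariant because $\Phi^1_\omega$ is injective, and $x_n$ visits $\Gamma$ almost surely. So $\{K_0\ne\{0\},\,x_0\in\Gamma\}$ has positive probability.

Condition on this event, and define $Y,Y^+$ with $(x,K)=(x_0,K_0)$. The first return map preserves the conditioned measure, so $Y$ and $Y^+$ have the same law. Also $|Y^+-Y|\le2C_0+G$ is integrable. Let $\varphi_n(y)=\max(-y-n,0)$. Truncating $\varphi_n$ and using dominated convergence, we get $\EE[\varphi_n(Y^+)-\varphi_n(Y)]=0$. On the other hand,
\[
\varphi_n(Y^+)-\varphi_n(Y)\ge-1_{\{Y<-n\}}(Y^+-Y)+1_{\{-n\le Y<-n+1\}}1_{\{Y^+\le Y-2\}}.
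\]
Taking expectations and using \eqref{eq:down} and \eqref{eq:drift}, we obtain for integers $n\ge n_0$
\[
c\,\PP(-n\le Y<-n+1)\le C_1n^{-2}\,\PP(Y<-n).
\]
Summing over $n>n_1\ge n_0$ gives $c\,\PP(Y<-n_1)\le C_1n_1^{-1}\PP(Y<-n_1)$. For large $n_1$ this forces $\PP(Y<-n_1)=0$, so $Y$ has a finite essential infimum. By \eqref{eq:down}, the essential infimum of $Y^+$ is strictly smaller. This is impossible, as the two laws agree. Hence $A(\omega)=\{x_0\}$ almost surely.
\end{proof}

\subsection{SNS with a negative exponent}

\begin{proposition}\label{prop:neg}
If $N=\infty$, $f=0$, $\cK$ is hypoelliptic and $\lambda_1<0$, then $A(\omega)$ is almost surely a point.
\end{proposition}

\begin{proof}
Define $x_t,w_t,v_t$ as before. The embedding $H^1\subset L^4$ gives
\[
|\langle B(w,x),w\rangle|\le C\|w\|\,\|\nabla x\|\,\|\nabla w\|,\qquad
|\langle B(w,w),u\rangle|\le C\|w\|\,\|\nabla w\|\,\|\nabla u\|.
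\]
Hence, with $u_t=w_t-v_t$,
\begin{align}
\frac{\dd}{\dd t}\|w_t\|^2+\eps\|\nabla w_t\|^2&\le C\|\nabla x_t\|^2\|w_t\|^2,\label{eq:w}\\
\frac{\dd}{\dd t}\|u_t\|^2&\le C\|\nabla x_t\|^2\|u_t\|^2+C\|w_t\|^2\|\nabla w_t\|^2 ,\notag
\end{align}
and $v_t$ also satisfies \eqref{eq:w}. It follows that $\|v_m\|\le\Xi_m\|w\|$ and $\|u_m\|\le\Xi_m\|w\|^2$, where $\Xi_m=C\exp\big(C\int_0^m\|\nabla x_t\|^2\dd t\big)$. By It\^o's formula for $\|x_t\|^2$, the function $\log\Xi_m$ is $\PP\times\varrho$-integrable.

Since $\lambda_1<0$, we can choose $m$, and then $\delta>0$, such that $\chi=\|D_x\Phi^m_\omega\|+\delta\,\Xi_m$ satisfies $\int\EE\log\chi\,\dd\varrho<0$. For $\|w\|\le\delta$ we have $\|w_m\|\le\chi\|w\|$. By Birkhoff's theorem, the products of $\chi$ along the time-$m$ orbit tend to $0$ on a set of positive $\PP\times\varrho$-measure. For $(\omega,x)$ in this set, the images of a sufficiently small ball around $x$ have diameters tending to $0$. As $\HH$ has a countable base, there is a fixed open ball $O$ with
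\[
\PP\big(\diam\Phi^{nm}_\omega O\to0\text{ as }n\to\infty\big)>0 .
\]

Next we show that $\PP(A\subset O)>0$. Choose a ball $U$ centred at $0$ with $\PP(A\subset U)>0$. By Proposition \ref{prop:control}(a) and continuity, there is a neighbourhood $U'$ of $0$ with $\PP(\Phi^1_\omega U'\subset O)>0$. Apply \eqref{eq:w} with $x=0$. For large $n$ and noise sufficiently close to $0$ on $[0,n]$, it gives $\Phi^n_\omega U\subset U'$. By independence, $A(\theta^{n+1}\omega)\subset O$ with positive probability, as claimed.

Using independence once more, $\diam A(\theta^{nm}\omega)\to0$ with positive probability. Poincar\'e's recurrence theorem then gives $\PP(\diam A=0)>0$. This event is forward invariant under the ergodic map $\theta$, so it has probability one.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

Any finite family of non-empty open subsets of $\HH$ can be shrunk to a pairwise disjoint one, and we may assume that it has at least two members. Proposition \ref{prop:control}(a) gives \eqref{eq:access} for such a family. By Theorem \ref{thm:crit}, for $2\le N\le\infty$ and hypoelliptic $\cK$, positive entropy therefore implies a full-horseshoe on every finite family of non-empty open sets.

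\begin{proof}[Proof of Theorem \ref{thm:A}]
The preceding paragraph and Proposition \ref{prop:pos} show that (i) implies (ii). Clearly (ii) implies (iii). By Lemma \ref{lem:none}, (iii) implies (iv), and by Proposition \ref{prop:crit}, (iv) implies (i). Finally, (i) holds for small $\eps$ by Proposition \ref{prop:pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (a) follows from the first paragraph of this section and Proposition \ref{prop:LLLZ}(a). Part (b) follows from Proposition \ref{prop:neg} and Lemma \ref{lem:none}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Proposition \ref{prop:LLLZ}(b) and Theorem \ref{thm:B}(a), it remains to check that $\cK=\{(1,0),(m,0),(m,1)\}$ is hypoelliptic for $N=\infty$ and $\alpha<1$. The set of reachable wave vectors is symmetric under $j\mapsto-j$. If $j_2\ne0$, then $c_{(1,0),j}\ne0$. So every point of a row $\{j_2=n\}$ with $n\ne0$ is reachable as soon as one of them is. Row $1$ contains $(m,1)$. For $n\ge1$, adding $(m,1)$ to a distant point of row $n$ reaches row $n+1$. Finally, for $s>0$ we have $(s,0)=(s+m,1)-(m,1)$, and these two vectors are not collinear and have different lengths.
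\end{proof}

\end{document}
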